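# Gravitational and transition form factors of the pion from conformal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-$Q^2$ limits of the two gravitational form factors of the pion are obtained to all orders in $\alpha_s$ in the conformal limit of QCD. The spin-2 form factor is fixed by the longitudinal fraction of the $e^+e^-$ annihilation cross section, and the trace form factor by the logarithmic derivative of the Adler function. This yields the QCD counterpart of the quark-model relation among the gravitational, electromagnetic and transition form factors. The results refer to the asymptotic distribution amplitude and hold up to terms proportional to the $\beta$ function, or to its square for the trace. While direct calculations stop at one loop, we find the conformal part of the two-loop correction to both form factors and of the three-loop correction to the trace.

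&nbsp;

At large momentum transfer the form factors of the pion are governed by short distances, where QCD is nearly conformal. One may therefore expect them to be related. In the Spectral Quark Model, Broniowski and Ruiz Arriola [1] found

$$
12\pi^2 f\,F_{\pi\gamma\gamma^*}=2F_V+\theta_2,\qquad \theta_1=\theta_2, \tag{1}
$$

where $F_{\pi\gamma\gamma^*}$ is the transition form factor, $F_V$ the electromagnetic one, $\theta_{1,2}$ the gravitational ones, and $f$ the decay constant. Here we derive what replaces Eq. (1) in QCD at large $Q^2$. The main results are Eqs. (10) and (16), which combine into Eq. (24).

Within collinear factorization [2], the gravitational form factors were computed at leading order by Tong, Ma and Yuan [3]. The one-loop corrections, including the trace, were obtained very recently by Dai *et al.* [4]. To our knowledge nothing is known beyond that order. Our approach follows Crewther's argument [5] and its application to the transition form factor by Müller and collaborators [6,7]. We also borrow from QCD sum rules the replacement of pions by currents, whose $O(\alpha_s)$ triangle is known to contain the hard limit of $F_V$ [8]. Conformal methods were used for the gravitational form factors in Ref. [9] in a different way, to describe the one-loop graviton-gluon vertex inside the hard kernel.

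We work in the chiral limit with three colors. With $q=p'-p$ and $q^2=-Q^2$, the form factors are defined by

$$
\begin{aligned}
\langle\pi^+(p')|V_3^\mu|\pi^+(p)\rangle&=(p+p')^\mu F_V,\\
\langle\pi^+(p')|T^{\mu\nu}|\pi^+(p)\rangle&=\tfrac12\left[(g^{\mu\nu}q^2-q^\mu q^\nu)\,\theta_1+(p+p')^\mu(p+p')^\nu\,\theta_2\right].
\end{aligned} \tag{2}
$$

The trace form factor is $\theta_0=\langle T^\mu_{\ \mu}\rangle=\frac12Q^2(\theta_2-3\theta_1)$. We use the $\overline{\rm MS}$ coupling $a=\alpha_s/\pi$, with

$$
\beta=\frac{da}{d\ln\mu^2}=-b_0a^2-b_1a^3-\dots,\qquad b_0=\frac{33-2n_f}{12}.
$$

The trace anomaly reads $T^\mu_{\ \mu}=2\beta\,O$, where $O=\partial{\cal L}/\partial a=G^2/(4a)$ is the renormalized operator. Let $n$ be a null vector with $n\cdot p=n\cdot p'=1$. The three operators

$$
X=n\cdot V_3,\qquad n_\mu n_\nu T^{\mu\nu},\qquad O
$$

have the matrix elements $2F_V$, $2\theta_2$ and $\theta_0/(2\beta)$. The vector case is carried along because it completes the relation and because known results for it test the method.

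The derivation rests on two standard properties of perturbative QCD. The first is factorization at leading power [2–4],

$$
\langle\pi|X|\pi\rangle=2f^2\int_0^1dx\,dy\;\phi(y)\,H_X(x,y)\,\phi(x),\qquad \int_0^1dx\,\phi(x)=1, \tag{3}
$$

where we set $\mu=Q$. It is an operator statement, so the kernels $H_X$ do not depend on the external states. The second is that correlators of gauge-invariant operators are conformally covariant when $\beta=0$ [7,10].

The asymptotic distribution amplitude $\phi_*$ is defined as the normalized null vector of the evolution kernel. In the Gegenbauer basis this kernel is triangular. Its lowest eigenvalue is zero, and the others start at order $a$ with nonzero coefficients independent of $n_f$. Hence $\phi_*=6x\bar x+O(a)$, with $\bar x=1-x$, is a unique power series in $a$ whose coefficients are polynomials in $n_f$. From now on all form factors are evaluated with $\phi=\phi_*$. They are then power series of the same kind.

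Since $b_0$ is linear in $n_f$, any such series can be divided, order by order, as

$$
Y(a,n_f)=R(a)+\frac{\beta}{a^2}\,Z(a,n_f). \tag{4}
$$

The remainder $R$ is the *conformal part* of $Y$. It is the value of $Y$ on the Banks–Zaks line of fixed points [11],

$$
n_f=\frac{33}{2}-\frac{321}{8}\,a+\frac{11675}{256}\,a^2+\dots \tag{5}
$$

We write $Y_1\simeq Y_2$ when two series have the same conformal part. To prove such an identity it is enough to work at the fixed point. There is no pion there, but the kernels can be probed with other states.

We create these states with the axial current $j=n_\mu\,\bar d\gamma^\mu\gamma_5u$. Define the Wightman functions

$$
\begin{aligned}
\langle j(\xi')\,j^\dagger(\xi)\rangle&=\int\!\frac{d^4p}{(2\pi)^3}\,e^{ip(\xi-\xi')}\,(n\cdot p)^2\,\rho,\\
\langle j(\xi')\,X(0)\,j^\dagger(\xi)\rangle&=\int\!\frac{d^4p\,d^4p'}{(2\pi)^6}\,e^{ip\xi-ip'\xi'}\,W_X,
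\end{aligned}
$$

with momenta in the forward cone, $p^2=s$ and $p'^2=s'$. At the fixed point $\rho=D/(4\pi^2)$ is a constant, where $D=1+a+\dots$ is the non-singlet Adler function. The state of mass squared $s$ thus has squared decay constant $\rho\,ds$, in place of the pion's $2f^2$.

For $Q^2\gg s,s'$ these states obey Eq. (3), since parity and chirality exclude the other twist-two operators. Their distribution amplitude is exactly $\phi_*$. Indeed, at the fixed point the twist-two operators decompose into derivatives of conformal primaries, and the current has a nonzero two-point function only with its own family. This family has no anomalous dimension, so the amplitude is annihilated by the evolution kernel. It follows that $W_X\to\rho^2\int\phi_*H_X\phi_*$, that is,

$$
\langle\pi|X|\pi\rangle\simeq\frac{2f^2}{\rho^2}\,W_X\Big|_{Q^2\gg s,s'}. \tag{6}
$$

The problem is reduced to three-point functions of conserved currents. By chiral symmetry the two axial currents may be replaced by vector ones.

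Consider first the isospin current and the energy-momentum tensor. In each case conformal symmetry and conservation allow two parity-even structures, spanned by the correlators of free fermions (F) and free scalars (B) [12,13]. The Ward identity fixes the sum of their weights, so

$$
\frac{W_X}{\rho}=(1-r_X)\,\frac{W_X^{F}}{\rho^{F}}+r_X\,\frac{W_X^{B}}{\rho^{B}},\qquad X=V,T. \tag{7}
$$

The free correlators are two-body light-front overlaps,

$$
\begin{aligned}
\rho^{F,B}&=\frac1{16\pi^2}\int_0^1dx\,v(x),\\
W_X^{F,B}&=\frac{1}{8\pi^3}\int\frac{dx\,d^2k}{x\bar x}\,v(x)\,w_X(x)\,
\delta\!\left(s-\frac{\mathbf k^2}{x\bar x}\right)\delta\!\left(s'-\frac{(\mathbf k+\bar x\mathbf q)^2}{x\bar x}\right).
\end{aligned} \tag{8}
$$

The squared vertex of $j$ is $v=8x\bar x$ for fermions and $v=(x-\bar x)^2$ for scalars. The insertions give $w_V=1$ and $w_T=2x$. The improvement term of the scalar energy-momentum tensor drops out because $n\cdot q=0$.

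Now put $\mathbf k=\sqrt{x\bar x}\,\boldsymbol\ell$ and $\boldsymbol\zeta=\sqrt{\bar x/x}\,\mathbf q$. The delta functions require $\zeta\le\sqrt s+\sqrt{s'}$. At large $Q$ we therefore have $x\to1$ and $dx\to d\zeta^2/Q^2$. Since

$$
\int d\zeta^2\int d^2\ell\;\delta(s-\boldsymbol\ell^2)\,\delta\big(s'-(\boldsymbol\ell+\boldsymbol\zeta)^2\big)=\pi,
$$

we get $W_X^{F,B}\to v(1)w_X(1)/(8\pi^2Q^2)$. For fermions $v(1)=0$, and the correlator is power suppressed. For scalars $v(1)=1$ and $\rho^B=1/(48\pi^2)$. Thus

$$
\frac{W_X}{\rho}\to\frac{6\,r_X\,w_X(1)}{Q^2}. \tag{9}
$$

The whole hard-scattering series resides in the weight of the scalar structure.

This weight is measured in inclusive processes. The angular distribution of energy in $e^+e^-$ annihilation is linear in $W_T/\rho$ [13]. It is purely transverse for free fermions and purely longitudinal for free scalars. Hence $r_T\simeq\sigma_L/\sigma_{\rm tot}$, taken for a non-singlet current, and Eqs. (6) and (9) give

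$$
\boxed{\;Q^2\theta_2\simeq\frac{48\pi^2f^2}{D}\,r_T,\qquad r_T=\frac{\sigma_L}{\sigma_{\rm tot}}\;} \tag{10}
$$

Similarly, the coefficient of the isospin current in the product of two currents is linear in $W_V/\rho$. It determines the unpolarized Bjorken sum rule, $C_1=\int dx\,(F_1^{\bar\nu p}-F_1^{\nu p})$, which equals one for free fermions and zero for free scalars. Therefore

$$
Q^2F_V\simeq\frac{24\pi^2f^2}{D}\,r_V,\qquad r_V=1-C_1. \tag{11}
$$

The trace requires a different argument. At the fixed point $O$ is a scalar primary of dimension $4+2u$, where $u=\partial\beta/\partial a$. Its correlator with two conserved currents has a single parity-even structure [12,14]. We may use any representation of this structure and normalize it at $q=0$, where inserting $O$ amounts to differentiating with respect to $a$.

A convenient representation is the tree-level correlator, linear in $\sigma$, generated by a Maxwell field in five-dimensional anti-de Sitter space,

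$$
S=-\frac\rho2\int d^4\xi\int_0^\infty\frac{dz}{z}\,(1+\sigma)F_{MN}F^{MN},\qquad
\sigma=\frac{2c}{\Gamma(\nu)}\left(\frac Q2\right)^{\nu}z^2K_\nu(Qz). \tag{12}
$$

Here $\nu=2+2u$, indices are contracted with the flat metric, and the plane-wave factor of $\sigma$ is understood. No duality is assumed. Equation (12) only provides a conserved, conformally covariant function with the required dimensions.

At $q=0$ we have $\sigma=c\,z^{-2u}$. A source of Euclidean momentum $P$ has the profile $PzK_1(Pz)$, so the polarization function is

$$
\Pi=2\rho P^2\int_0^\infty dz\,z\,(1+\sigma)\left[K_0^2(Pz)+K_1^2(Pz)\right].
$$

The divergence at $z=0$ is independent of $P$ and drops out of the Adler function. We use

$$
\int_0^\infty dy\,y^{1-2u}K_\lambda^2(y)=\frac{\Gamma^2(1-u)\,\Gamma(1-u+\lambda)\,\Gamma(1-u-\lambda)}{2^{1+2u}\,\Gamma(2-2u)},
$$

continued analytically in $u$, and find

$$
-P\frac{d\Pi}{dP}=2\rho\left[1+c\left(\frac{P^2}{4}\right)^{u}\frac{\Gamma^4(1-u)}{\Gamma(1-2u)}\right].
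$$

In QCD a shift $\delta a$ of the coupling at the scale $\mu$ changes the Adler function by $D'\,\delta a\,(P^2/\mu^2)^u$. The prime denotes $\partial/\partial a$ at fixed $n_f$. Matching the two expressions per unit $\delta a$ gives

$$
c=\frac{D'}{D}\left(\frac{4}{\mu^2}\right)^{u}\frac{\Gamma(1-2u)}{\Gamma^4(1-u)}. \tag{13}
$$

To obtain $W_O$ we need the modes of mass squared $s$, normalized to $\delta(s-s')$. The one that couples to $j$ is

$$
A_\mu=\varepsilon_\mu\,\frac{zJ_1(\sqrt s\,z)}{2\sqrt\rho},\qquad \varepsilon_\mu=\frac{p_\mu-s\,n_\mu}{\sqrt s}.
$$

The current is $2\rho\,z^{-1}\partial_zA_\mu$ at $z=0$, so $j$ has the amplitude $\sqrt\rho$, as it should. At large $Q$ the integral over $z$ is dominated by $z\sim1/Q$. The term $F_{\mu\nu}F^{\mu\nu}$ in Eq. (12) is then suppressed by $ss'/Q^4$. The remaining term is $\rho\,\sigma\,\partial_zA_\mu\partial_zA^\mu/z$, and with $\varepsilon\cdot\varepsilon'\to Q^2/(2\sqrt{ss'})$ it gives

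$$
W_O\to\rho\,\frac{Q^2}{4}\int_0^\infty dz\,z\,\sigma\,J_0(\sqrt s\,z)\,J_0(\sqrt{s'}\,z)\to\rho\,\frac{Q^2}{4}\int_0^\infty dz\,z\,\sigma. \tag{14}
$$

We insert Eq. (13), set $\mu=Q$, and use $\int_0^\infty dy\,y^3K_\nu(y)=4\,\Gamma(1-u)\Gamma(3+u)$. The result is $W_O\to\rho\,\kappa(u)D'/D$, where

$$
\kappa(u)=\frac{\Gamma(3+u)\,\Gamma(1-2u)}{2\,\Gamma(2+2u)\,\Gamma^3(1-u)}=1-\frac u2+O(u^2). \tag{15}
$$

Equation (6) and the trace anomaly now yield

$$
\boxed{\;\frac{\theta_0}{\beta}\simeq16\pi^2f^2\,\kappa(u)\,\frac{D'}{D^2}\;} \tag{16}
$$

Thus $\theta_0$ is known to all orders up to terms quadratic in $\beta$. Equations (10) and (16) also determine $\theta_1=\theta_2/3-2\theta_0/(3Q^2)$ to the corresponding accuracy.

These formulas can be tested against existing calculations. At lowest order $r_T=a$, $r_V=2a/3$ and $D'=1$, whence

$$
Q^2\theta_2=48\pi\alpha_sf^2,\qquad Q^2F_V=16\pi\alpha_sf^2,\qquad \theta_0=-16\,b_0\,\alpha_s^2f^2. \tag{17}
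$$

All three agree with the diagrammatic results [2,3,15], although no hard-scattering diagram was evaluated above.

A sharper test is the one-loop correction to $F_V$. From Ref. [16],

$$
r_V=\tfrac23a\left[1+\left(\tfrac{23}{4}-\tfrac49n_f\right)a+\dots\right],
$$

so at $b_0=0$ Eq. (11) gives the relative correction $-31a/12$. Part of it comes from the shape of $\phi_*$, which at $b_0=0$ is [17]

$$
\phi_*=6x\bar x\left[1+\frac a3\left(\ln^2\frac{\bar x}{x}+2-\frac{\pi^2}{3}\right)+\dots\right].
$$

The tree-level kernels are proportional to $1/(x\bar xy\bar y)$, and $\int dx\,\phi_*/x=3(1+2a/3)$, so this part is $4a/3$. The one-loop kernel folded with $6x\bar x$ must therefore give $-47a/12$. The direct calculation [18] gives $(14b_0/3-47/12)\,a$, in exact agreement.

We note in passing that minimally coupled holographic models have an isotropic energy distribution [13], so $r_T=1/3$. With $D=1$, Eq. (10) gives $Q^2\theta_2=16\pi^2f^2$, which is the limit found by Abidin and Carlson [19]. This case lies outside our perturbative derivation.

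We now turn to the orders that have not been computed. The longitudinal cross section is known through $a^3$ [20,21]. We take it from Eqs. (7) and (8) of Ref. [21], where the third-order term linear in $n_f$ and free of $C_A$ carries the factor $C_F^2$. Omitting the singlet $d^{abc}d^{abc}$ term, we have

$$
r_T=a+\left(\frac{601}{40}-\frac65\zeta_3-\frac{37}{36}n_f\right)a^2+r_3\,a^3+\dots,
$$

$$
r_3\Big|_{n_f=33/2}=-\frac{261493}{4320}-\frac{3107}{135}\zeta_3+\frac{1168}{27}\zeta_5 .
$$

On the line (5) this becomes

$$
r_T\simeq a-3.3758\,a^2-2.0996\,a^3+\dots \tag{18}
$$

This input has an independent check in space-like data. At the fixed point, the ratio of the second moments of the singlet $F_L$ and $F_2$ measures the same correlator. It equals $4r_T/(3+r_T)$, because the ratio of the $\langle TT\rangle$ and $\langle jj\rangle$ normalizations for free scalars is $4/3$ of that for free fermions. The three-loop moments of Ref. [22] reproduce both coefficients in Eq. (18).

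For the Adler function we write $D=1+a+\sum_{k\ge2}d_ka^k$. At $n_f=33/2$ the results of Ref. [23] give

$$
d_2=\frac1{12},\qquad d_3=13\zeta_3-\frac{12521}{288},\qquad d_4=32.727,
$$

$$
\frac{\partial d_2}{\partial n_f}=\frac23\zeta_3-\frac{11}{12},\qquad \frac{\partial d_3}{\partial n_f}=-1.37102 .
$$

On the line (5) we then have

$$
\begin{aligned}
D&\simeq1+a+\tfrac1{12}a^2-23.2227\,a^3+\dots,\\
D'&\simeq1+\tfrac16a-\left(\tfrac{5459}{96}+\tfrac{29}{2}\zeta_3\right)a^2+285.43\,a^3+\dots,\\
u&\simeq\tfrac{107}{16}a^2+\tfrac{12721}{768}a^3+\dots
\end{aligned} \tag{19}
$$

Substitution in Eqs. (10) and (16) gives

$$
\begin{aligned}
\frac{Q^2\theta_2}{48\pi^2f^2}\simeq{}&a-\left(\frac{44}{15}+\frac65\zeta_3\right)a^2+\left(\frac{1168}{27}\zeta_5-\frac{589}{27}\zeta_3-\frac{35513}{2160}\right)a^3+\dots\\
={}&a\left(1-4.376\,a+2.193\,a^2+\dots\right),
\end{aligned} \tag{20}
$$

$$
\frac{\theta_0}{16\pi^2f^2\beta}\simeq1-\frac{11}{6}\,a-\left(\frac{1385}{24}+\frac{29}{2}\zeta_3\right)a^2+475.3\,a^3+\dots \tag{21}
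$$

The last term of Eq. (20) and the last two terms of Eq. (21) lie beyond Ref. [4]. A direct evaluation would require two- and three-loop hard kernels.

The one-loop terms provide a further test. After the shift $4a/3$ due to $\phi_*$ is removed, the kernels of Ref. [4], folded with $6x\bar x$ at $\mu=Q$ and $b_0=0$, must give the relative corrections

$$
-\left(\frac{64}{15}+\frac65\zeta_3\right)a\quad\text{for }\theta_2,\qquad -\frac{19}{6}\,a\quad\text{for }\theta_0/\beta. \tag{22}
$$

We have not carried out this comparison.

The limits of the result should be stated. It says nothing about the components of $\phi$ other than $\phi_*$, which die out only logarithmically. It also leaves the term $Z$ in Eq. (4) undetermined. For three flavors such terms are large, as the one-loop coefficient of $F_V$ shows. Equations (20) and (21) are thus exact constraints on the higher-order kernels, and not complete predictions at presently accessible momenta.

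It remains to bring in the transition form factor. In the conformal limit its lowest partial wave is the Born term times the coefficient of the polarized Bjorken sum rule [6]. By the Crewther relation [5] this coefficient is $1/D$, so

$$
Q^2F_{\pi\gamma\gamma^*}\simeq\frac{2f}{D}. \tag{23}
$$

Combining this with Eqs. (10), (11) and (16), we obtain

$$
\begin{aligned}
\theta_2&=24\pi^2f\,\frac{\sigma_L}{\sigma_{\rm tot}}\,F_{\pi\gamma\gamma^*}+O(\beta),\\
F_V&=12\pi^2f\,(1-C_1)\,F_{\pi\gamma\gamma^*}+O(\beta),\\
\theta_0&=8\pi^2f\,\kappa(u)\,\frac{d\ln D}{d\ln Q^2}\,Q^2F_{\pi\gamma\gamma^*}+O(\beta^2),
\end{aligned} \tag{24}
$$

where the error terms are understood in the sense of Eq. (4). In particular,

$$
2F_V+\theta_2\simeq24\pi^2f\,(r_V+r_T)\,F_{\pi\gamma\gamma^*},\qquad\theta_1\simeq\theta_2/3 . \tag{25}
$$

The first relation has the form of Eq. (1). The model corresponds to the constant $r_V+r_T=1/2$, whereas in QCD this sum is the calculable series $5a/3+\dots$

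In conclusion, conformal symmetry ties the asymptotic gravitational form factors of the pion to its transition form factor at every order in $\alpha_s$. The coefficients of proportionality contain no hadronic input and are observables of $e^+e^-$ annihilation. They fix the conformal part of the two-loop correction to the spin-2 form factor, and of the two- and three-loop corrections to the trace. Each further order in $\sigma_L$ or in the Adler function extends these series without a new exclusive calculation.

&nbsp;

[1] W. Broniowski, E. Ruiz Arriola, arXiv:0910.0869.

[2] A. V. Efremov, A. V. Radyushkin, Phys. Lett. B 94 (1980) 245; G. P. Lepage, S. J. Brodsky, Phys. Rev. D 22 (1980) 2157.

[3] X.-B. Tong, J.-P. Ma, F. Yuan, arXiv:2101.02395; arXiv:2203.13493.

[4] J. Dai, F. Feng, Y. Jia, X.-B. Tong, Z.-Y. Wang, arXiv:2611.41527.

[5] R. J. Crewther, Phys. Rev. Lett. 28 (1972) 1421; D. J. Broadhurst, A. L. Kataev, Phys. Lett. B 315 (1993) 179.

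[6] D. Müller, Phys. Rev. D 58 (1998) 054005; B. Melić, D. Müller, K. Passek-Kumerički, Phys. Rev. D 68 (2003) 014013.

[7] V. M. Braun, G. P. Korchemsky, D. Müller, hep-ph/0306057.

[8] V. A. Nesterenko, A. V. Radyushkin, Phys. Lett. B 115 (1982) 410; V. V. Braguta, A. I. Onishchenko, Phys. Lett. B 591 (2004) 267.

[9] C. Corianò, H.-n. Li, D. Melle, L. Torcellini, arXiv:2606.10993.

[10] V. M. Braun, A. N. Manashov, S. Moch, M. Strohmaier, arXiv:1810.04993.

[11] T. Banks, A. Zaks, Nucl. Phys. B 196 (1982) 189.

[12] H. Osborn, A. Petkou, hep-th/9307010.

[13] D. M. Hofman, J. Maldacena, arXiv:0803.1467.

[14] A. Bzowski, P. McFadden, K. Skenderis, arXiv:1304.7760.

[15] W. Broniowski, E. Ruiz Arriola, arXiv:2405.07815.

[16] S. A. Larin, F. V. Tkachov, J. A. M. Vermaseren, Phys. Rev. Lett. 66 (1991) 862.

[17] D. Müller, Phys. Rev. D 51 (1995) 3855.

[18] B. Melić, B. Nižić, K. Passek, hep-ph/9802204; L.-B. Chen, W. Chen, F. Feng, Y. Jia, arXiv:2312.17228.

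[19] Z. Abidin, C. E. Carlson, arXiv:0804.0214.

[20] P. J. Rijken, W. L. van Neerven, hep-ph/9609377; C.-Q. He, H. Xing, T.-Z. Yang, H. X. Zhu, arXiv:2503.20441.

[21] M. Riembau, M. Son, arXiv:2509.02669.

[22] S. A. Larin, P. Nogueira, T. van Ritbergen, J. A. M. Vermaseren, hep-ph/9605317.

[23] P. A. Baikov, K. G. Chetyrkin, J. H. Kühn, arXiv:0801.1821.
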